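\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mdframed,algorithm}
\usepackage[noend]{algpseudocode}
\renewcommand{\paragraph}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\dist}{\mathit{Dist}}
\newcommand{\last}{\mathit{last}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Lose}{\mathsf{Lose}}
\newcommand{\Loc}{\mathcal{L}}

\title{Robust Almost-Sure and Limit-Sure Winning in Succinct Multi-Environment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Robust Winning in Succinct Multi-Environment Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A multi-environment MDP (MEMDP) is a list of MDPs on common states, all of which must be controlled by the same policy. Almost-sure reachability is known to be PSPACE-complete for this model, as are almost-sure and limit-sure parity. We show that the upper bound requires neither that the environments are MDPs nor that they are listed. Both parity problems remain PSPACE-complete for \emph{exponentially many concurrent stochastic games}, given by a circuit, against an adversary who knows the environment and whose actions are \emph{hidden}. For almost-sure winning, the same holds for infinite semialgebraic families. We also show that reachability values of finite families of such games can be approximated.
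\end{abstract}

\section{Introduction}

A controller is often designed before the dynamics of its system are known. Multi-environment Markov decision processes (MEMDPs)~\cite{RS14} describe this situation by a list of candidate MDPs, called environments. The agent sees the state, but is not told the environment. Van der Vegt, Jansen and Junges~\cite{VJJ23} proved that almost-sure reachability is PSPACE-complete for MEMDPs. The theorem was later extended to almost-sure Rabin objectives~\cite{SVJ24} and to limit-sure parity objectives~\cite{CDRS25}.

These results make two assumptions. First, the environments are listed one by one. A model with $n$ unknown Boolean constants has $2^n$ environments, so the known bounds give only EXPSPACE for it. A model with an unknown real constant has infinitely many. Second, the system is passive. If an adversary influences the transitions, then observations are no longer samples of fixed distributions, and the adversary can make one environment resemble another. We remove both assumptions and ask:
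\begin{center}
\emph{Can one policy win in every environment of a succinct family,\\ against an informed adversary that it cannot observe?}
\end{center}

\paragraph{Our approach.}
For almost-sure winning, the agent tries hypotheses in turn. Each comes with a tree of paths whose infinite branches are winning, and is abandoned when the play leaves that tree. Countably many hypotheses cover any family.

Limit-sure winning is harder, because the adversary can cause infinitely many bad events while disclosing only a bounded amount of information (Example~\ref{ex:hide}). We construct a single-environment game in which the adversary chooses \emph{sub}-probability distributions that every environment can imitate. The missing mass measures disclosed information and counts as a win for the agent. Each environment imposes a separate constraint on these moves, so their dimension is independent of the number of environments. Finally, we recurse only on minimal losing sets of environments. This bounds the recursion depth by the number of \emph{states}.

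\heading{Related work.} Three lines of research are relevant.

\paragraph{MEMDPs.}
Raskin and Sankur~\cite{RS14} treat two environments. The closest results are the PSPACE bounds of~\cite{VJJ23,SVJ24} and of Chatterjee, Doyen, Raskin and Sankur~\cite{CDRS25}. Our almost-sure algorithm uses the recursion on beliefs from~\cite{VJJ23}. Its local condition, the cycling through hypotheses and the reduction to supports extend ideas of~\cite{CDRS25}. Values of MEMDPs are approximated in~\cite{CDRS25,BR26}, and reachability values of a larger class of POMDPs in~\cite{FGKPV26}. For parametric MDPs, a PSPACE bound is known when robust policies must be memoryless and deterministic~\cite{WJPK19}.

\paragraph{Games.}
Under general partial observation, almost-sure parity and limit-sure reachability are undecidable even without an adversary~\cite{BGB12,GO10}. For a single concurrent game, limit-sure parity is in NP${}\cap{}$coNP~\cite{AH00,CAH11}. We adapt several techniques for such games: approximation by closed objectives~\cite{Mar98}, nested fixed points~\cite{AM04}, ordered discounting~\cite{AHM03}, and doubly exponentially small discounts~\cite{ACSS24}.

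\paragraph{Information.}
Games with one informed player, and the variation of beliefs as a measure of disclosure, go back to Aumann and Maschler~\cite{AuM95}. Comparing measures through geometric means, and obtaining tests from the minimax theorem, are classical ideas in statistics~\cite{Kak48,LeC86}.

\heading{Contributions.}
We prove PSPACE-completeness of almost-sure and limit-sure parity for succinct families of concurrent games with hidden adversary actions, and of almost-sure parity for parametric families (Theorem~\ref{thm:main}). To our knowledge, the bounds are new already for listed families of games, and already for succinct families of MDPs. We also bound the size of minimal losing families (Corollary~\ref{cor:small}) and approximate reachability values (Theorem~\ref{thm:approx}). Proofs not given in the text are in the appendix.

\section{Problem Statement}

We write $\dist(Y)$ for the distributions on a finite set $Y$, and $[d]=\{1,\dots,d\}$.

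\begin{definition}[MEG]
A \emph{multi-environment game} is a tuple $\langle S,A,B,\{p_e\}_{e\in I}\rangle$ with finite nonempty sets of states $S$, agent actions $A$ and adversary actions $B$, a nonempty set $I$ of environments, and functions $p_e\colon S\times A\times B\to\dist(S)$.
\end{definition}
MEMDPs are the case where $|B|=1$ and $I$ is finite. For $y\in\dist(B)$, define the matrix $p_e^{s,y}(a,s')=\sum_b y(b)\,p_e(s,a,b)(s')$.

A \emph{path} is a sequence $\pi=s_0a_0s_1\dots s_m$ of states and agent actions, with $\last(\pi)=s_m$. A \emph{play} is an infinite such sequence. A \emph{policy} $\sigma$ maps paths to $\dist(A)$, and an \emph{adversary} $\tau$ maps paths to $\dist(B)$. In each step the two actions are drawn independently. This yields a measure $\Pr_{e,s}^{\sigma,\tau}$ on the plays from $s$.

Private memory of either player produces no further measures: replace each choice by its conditional distribution given the path. Games with \emph{observed} adversary actions are a special case, obtained by recording $b$ in the successor state.

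A \emph{parity objective} is given by priorities $c\colon S\to[d]$, where $d\le 2|S|$. It is the set $\Phi$ of plays in which the least priority seen infinitely often is even. Membership in $\Phi$ is unaffected by finite prefixes. Reachability is a special case, after making the targets absorbing.

\begin{definition}[Winning]
For $J\subseteq I$ let $\err_J(s,\sigma)=\sup_{e\in J}\sup_\tau \Pr_{e,s}^{\sigma,\tau}(\neg\Phi)$, with $\err_\emptyset=0$. Put
\[
\Win_J=\{s\mid \exists\sigma\colon \err_J(s,\sigma)=0\},\qquad
\Lose_J=\{s\mid \inf\nolimits_\sigma \err_J(s,\sigma)>0\}.
\]
A state is \emph{almost-sure winning} if it is in $\Win_I$, and \emph{limit-sure winning} if it is not in $\Lose_I$.
\end{definition}
The adversary may depend on the environment. Note that $\Lose_J$ grows with $J$.

\begin{example}\label{ex:hide}
There are two environments. In state $s$, the agent may guess the environment, which wins if correct and loses otherwise. It may also wait, which leads to one of $\ell,r,t$ and then back to $s$. Waiting forever wins iff $t$ is visited finitely often. The distributions on $(\ell,r,t)$ are:
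\[
\begin{array}{c|c@{\qquad}c}
 & b_0 & b_1\\\hline
e=1\ &\ (1/2,1/2,0)&(0,1/2,1/2)\\
e=2\ &\ (1/2,1/2,0)&(1/2,0,1/2)
\end{array}
\]
The only distribution that both environments can produce avoids $t$. It may thus seem that an adversary who visits $t$ infinitely often must disclose the environment. However, let it play $b_1$ with probability $1/(m+1)$ in round $m\ge1$. Then $t$ occurs infinitely often almost surely. Since $\sum_m m^{-2}<\infty$, the two measures on observations are equivalent by Kakutani's theorem~\cite{Kak48}. The error of guessing is therefore bounded away from zero, and $s$ is not limit-sure winning.\hfill$\blacksquare$
\end{example}

An MEG is \emph{succinct} if $I=\{0,1\}^n$ and a Boolean circuit maps each $e$ to the table of $p_e$, with rational entries in binary. It is \emph{parametric} if its environments are all transition tables that satisfy a given existential formula over the ordered field of reals. In both cases $S$, $A$, $B$ and $c$ are explicit. A list of environments can be put into either form in polynomial time.

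\begin{mdframed}
The input is an MEG, a parity objective and a state $s$.\\
The \textbf{Almost-Sure Problem} is to decide whether $s\in\Win_I$.\\
The \textbf{Limit-Sure Problem} is to decide whether $s\notin\Lose_I$.
\end{mdframed}

\section{A Reduction to Local Games}\label{sec:local}

This section expresses winning for a set of environments through smaller sets and through games that have just one environment.

\subsection{Leaky Games}

\begin{definition}[Leaky game]
A \emph{leaky game} has finite disjoint sets $Q$ of inner states and $X$ of exits. Each $s\in Q$ has a priority $c(s)\in[d]$, a finite nonempty action set $A(s)$, and a nonempty, possibly infinite set $M(s)$ of moves. A \emph{move} is a matrix $g\colon A(s)\times(Q\cup X)\to[0,1]$ whose row sums are at most one.
\end{definition}
Here an adversary selects a move $g_\pi\in M(\last(\pi))$ for each path $\pi$ in $Q$. Path probabilities are given by $G(\pi as')=G(\pi)\,\sigma(\pi)(a)\,g_\pi(a,s')$. With the missing probability the play \emph{leaks}: it ends and the agent wins. The play also ends on entering $X$. The \emph{loss} is the probability of entering $X$ or of an infinite play outside $\Phi$.

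For $u\in[0,1]^Q$, extended by $u=1$ on $X$, let
\[
F_s(u)=\min_{x\in\dist(A(s))}\ \sup_{g\in M(s)}\ \sum_{a,s'}x(a)\,g(a,s')\,u(s').
\]
This map is monotone and nonexpansive in the maximum norm. Hence for discounts $\lambda=(\lambda_0,\dots,\lambda_d)\in(0,1)^{d+1}$ there is a unique solution $u^\lambda$ of
\begin{equation}\label{eq:disc}
u(s)=(1-\lambda_{c(s)})\,F_s(u)+\lambda_{c(s)}\,(c(s)\bmod 2)\qquad(s\in Q).
\end{equation}
The entry $\lambda_0$ will serve as a threshold. A property of $\lambda$ holds \emph{eventually} if it holds for all sufficiently small $\lambda_0$, all sufficiently small $\lambda_1$ (depending on $\lambda_0$), and so on.

A \emph{winning tree} at $s$ is a nonempty prefix-closed set $C$ of paths in $Q$ from $s$ whose infinite branches all lie in $\Phi$. A play \emph{leaves} $C$ if one of its prefixes is not in $C$. Leaking does not count as leaving.

\begin{lemma}\label{lem:leaky}
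Every leaky game has a \emph{value} $u^*\in[0,1]^Q$ such that, for all $s\in Q$ and $\varepsilon>0$:
\begin{enumerate}
\item[(a)] Eventually, $|u^\lambda(s)-u^*(s)|\le\varepsilon$.
\item[(b)] There are a policy and a winning tree at $s$ such that, against every adversary, the tree is left with probability at most $u^*(s)+\varepsilon$.
\item[(c)] Against every policy, some adversary causes loss at least $u^*(s)-\varepsilon$ from $s$.
\end{enumerate}
\end{lemma}
For finite concurrent games these facts are known~\cite{Mar98,AM04,AHM03}. We include a proof because we need infinite sets of moves.

\subsection{Local Games for Almost-Sure Winning}

Let $J\subseteq I$ be nonempty, of any cardinality. For $t=(s,a,s')$, let $J[t]$ be the set of $e\in J$ with $p_e(s,a,b)(s')>0$ for some $b$. Call $t$ \emph{revealing} if $J[t]\neq J$. Given $W\subseteq S$, an action $a$ is \emph{safe} in $s\in W$ if every $t=(s,a,s')$ satisfies $s'\in\Win_{J[t]}$ when $t$ is revealing, and $s'\in W$ otherwise.

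\begin{definition}[Stable set]
Suppose every state of $W$ has a safe action. Let $\mathcal G_e^W$ be the concurrent game $p_e$ restricted to $W$ and to safe actions, with revealing transitions redirected to a winning sink. The set $W$ is \emph{stable} for $J$ if, for each $e\in J$, all states of $\mathcal G_e^W$ are limit-sure winning.
\end{definition}

\begin{lemma}\label{lem:stable}
$\Win_J$ is the largest stable set for $J$.
\end{lemma}
We use two published facts on finite concurrent parity games~\cite{AH00,CAH11}. The limit-sure winning states depend only on the \emph{support}, i.e., the set of tuples $(s,a,b,s')$ with positive probability. Moreover, they can be recognized in NP${}\cap{}$coNP.\footnote{Strategies in these papers see only states. By determinacy, values do not change if strategies also see past actions.}

\subsection{Local Games for Limit-Sure Winning}

Now let $|I|=N=2^n$. Fix $X\subseteq S$, a state $s\notin X$ and a move $g\colon A\times S\to[0,1]$.

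\begin{definition}[Imitation]
A distribution $y\in\dist(B)$ \emph{imitates} $g$ in $e$ if
\begin{equation}\label{eq:imitate}
\sum_{s'\notin X} g(a,s')\left(\frac{g(a,s')}{p_e^{s,y}(a,s')}\right)^{1/N}\le 1\qquad\text{for all }a\in A.
\end{equation}
A term is $0$ if $g(a,s')=0$, and $\infty$ if only its denominator vanishes. Let $I_X(s,g)$ be the set of $e$ in which some $y$ imitates $g$. For $s'\in X$, let $I_X(s,g,a,s')$ be the set of $e$ in which some $y$ imitates $g$ and satisfies $p_e^{s,y}(a,s')\ge g(a,s')$.
\end{definition}
The distributions that imitate $g$ in $e$ form a convex set, since $z\mapsto z^{-1/N}$ is convex.

\begin{definition}[Local game]
For nonempty $J\subseteq I$, the leaky game $\Loc(J,X)$ has inner states $Q=S\setminus X$, exits $X$ and actions $A$. A move $g$ belongs to $M(s)$ iff $J\subseteq I_X(s,g)$ and
\[
s'\in\Lose_{J\cap I_X(s,g,a,s')}\qquad\text{whenever } s'\in X \text{ and } g(a,s')>0.
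\]
\end{definition}
The zero matrix always belongs to $M(s)$. The next two lemmas show that local games capture limit-sure winning exactly.

\begin{lemma}\label{lem:sound}
If $s_0\notin X$ has positive value in $\Loc(J,X)$, then $s_0\in\Lose_J$.
\end{lemma}
Inequality~\eqref{eq:imitate} multiplies along paths. Thus most paths of the local game keep a fixed fraction of their probability in every environment.

\begin{lemma}\label{lem:complete}
Let $J$ be inclusion-minimal with $s_0\in\Lose_J$, and $X=\bigcup_{K\subsetneq J}\Lose_K$. Then $s_0\notin X$, and $s_0$ has positive value in $\Loc(J,X)$.
\end{lemma}
Here the point is that geometric means of the distributions used in the different environments satisfy~\eqref{eq:imitate}. When their mass leaks, some environment becomes unlikely and can be discarded.

\section{Computational Complexity}\label{sec:complexity}

\begin{theorem}\label{thm:main}
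For parity objectives:
\begin{enumerate}
\item The almost-sure problem is PSPACE-complete for succinct MEGs and for parametric MEGs.
\item The limit-sure problem is PSPACE-complete for succinct MEGs.
\end{enumerate}
\end{theorem}
Both problems are PSPACE-hard already for reachability in listed MEMDPs~\cite{VJJ23,CDRS25}. The upper bounds are Lemmas~\ref{lem:asalg} and~\ref{lem:lsalg}.

\subsection{Deciding Almost-Sure Winning in PSPACE}

\begin{lemma}\label{lem:asalg}
For succinct and parametric MEGs, $\Win_I$ is computable in polynomial space.
\end{lemma}
\begin{proof}
We can test in polynomial space whether a given support belongs to some environment. For circuits, we enumerate $I$. For formulas, the test is an existential sentence over the reals, and such sentences are decidable in PSPACE~\cite{Can88}.

For $H\subseteq S\times A\times S$, let $J_H$ be the set of environments in which every transition of $H$ is possible. By enumerating supports, we can run through those of $J_H$, test whether $J_H$ is empty, and find its revealing transitions.

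We compute $\Win_{J_H}$ recursively, starting with $H=\emptyset$. If $J_H=\emptyset$, return $S$. Otherwise, compute and store $\Win_{J_{H\cup\{t\}}}$ for every revealing $t$. Then test each $W\subseteq S$ for stability, using one game with uniform distributions for each support in $J_H$. Return the largest stable set, which is correct by Lemma~\ref{lem:stable}. A revealing transition is not in $H$, so there are at most $|S|^2|A|+1$ nested calls. Each uses polynomial space.\qed
\end{proof}

\begin{remark}
For $|B|=1$ the lemma also holds for Rabin objectives, which extends~\cite{SVJ24} to succinct and parametric MEMDPs. In the proof of Lemma~\ref{lem:stable}, obtain the policies and trees from the product with a deterministic parity automaton, restarted in each phase. The algorithm does not build this product, as Rabin MDPs are solvable in polynomial time.
\end{remark}

\subsection{Deciding Limit-Sure Winning in PSPACE}

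Fix a succinct MEG. We cannot store arbitrary subsets of $I$, and local games have infinitely many moves. We first replace all local games by discounted ones.

\begin{lemma}\label{lem:uniform}
One can compute in polynomial time a power of two $Z$, in binary, with the following property. Let $\lambda_0=2^{-Z}$ and $\lambda_{i+1}=\lambda_i^Z$. Then in every game $\Loc(J,X)$ and every inner state $s$, we have $u^*(s)>0$ iff $u^\lambda(s)>\lambda_0$.
\end{lemma}
Fix this $\lambda$. In the discounted game, a few moves per state suffice for the adversary.

\begin{definition}[Witness]
A \emph{witness} for $s_0$ consists of a set $X\subseteq S\setminus\{s_0\}$ and a list of $|A|$ moves for each $s\notin X$, such that the leaky game with just these moves has $u^\lambda(s_0)>\lambda_0$. Its \emph{profile} is the pair $(E,O)$, where
\begin{itemize}
\item $E$ is the intersection of the sets $I_X(s,g)$ over all listed $(s,g)$, and
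\item $O$ contains the \emph{obligation} $(s',I_X(s,g,a,s'))$ for all listed $(s,g)$, all $a\in A$ and all $s'\in X$ with $g(a,s')>0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:witness}
An inner state $s_0$ has positive value in $\Loc(J,X)$ iff there is a witness for $s_0$ with exits $X$ all of whose moves belong to $\Loc(J,X)$.
\end{lemma}

Algorithm~\ref{alg:refute} searches for a profile and checks its obligations recursively.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Function{Refute}{$s\in S$, $J\subseteq I$, $r\in\mathbb N$}
\If{$r=0$} \Return false \EndIf
\For{each profile $(E,O)$ of a witness for $s$}
\If{$J\cap E\neq\emptyset$ and $\textsc{Refute}(s',J\cap E\cap K,r-1)$ for all $(s',K)\in O$}
\State \Return true
\EndIf
\EndFor
\State \Return false
\EndFunction
\end{algorithmic}
\caption{Refuting limit-sure winning}\label{alg:refute}
\end{algorithm}

\begin{lemma}\label{lem:lsalg}
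\textnormal{\textsc{Refute}}$(s,I,|S|)$ returns true iff $s\in\Lose_I$. It can be implemented in polynomial space.
\end{lemma}
Depth $|S|$ suffices because every proper subset of a minimal losing set has fewer losing states. For the space bound, we show that each profile has a name of polynomial length. The algorithm also shows that failure is always caused by boundedly many environments, however large $I$ is.

\begin{corollary}\label{cor:small}
In a succinct MEG, if $s\in\Lose_I$, then $s\in\Lose_J$ for some $J\subseteq I$ with $|J|\le(|S||A|)^{2|S|}$.
\end{corollary}

\section{An Approximation Algorithm for Reachability}\label{sec:approx}

When a state is not limit-sure winning, one may ask how well the agent can do. For a set $T$ of absorbing targets, let
\[
V(s)=\sup_\sigma\ \min_{e\in I}\ \inf_\tau\ \Pr\nolimits_{e,s}^{\sigma,\tau}(\text{reach }T).
\]

\begin{theorem}\label{thm:approx}
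Given a succinct MEG, $T$, $s$ and a rational $\varepsilon>0$, one can compute $V(s)$ up to additive error $\varepsilon$.
\end{theorem}
Finite horizons give lower bounds. For upper bounds, we round beliefs to a finite set. A rounding error is paid for by the next step that changes the belief, and the total variance of such steps is bounded.

\section{Conclusion}

The PSPACE bound for qualitative analysis of MEMDPs survives exponentially many environments, simultaneous moves and a hidden, informed adversary, all at once. For almost-sure winning it also survives infinite parametric families. Our limit-sure argument uses finiteness and does not cover those families. Theorem~\ref{thm:approx} is limited to reachability and gives no complexity bound.

\appendix

\section{Proofs for Section~\ref{sec:local}}

\subsection{Proof of Lemma~\ref{lem:leaky}}

We prove the lemma for arbitrary exit costs $z\in[0,1]^X$ in place of $1$. Thus $u$ is extended by $z$ in the definition of $F_s$. In (b), leaving the tree costs $z(s')$ if this happens by entering $s'\in X$, and $1$ otherwise. In (c), entering $s'\in X$ contributes $z(s')$ to the loss.

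We use induction on the number of priorities in $Q$; the case $Q=\emptyset$ is trivial. Let $R\subseteq Q$ be the states of least priority $i$, and let $\beta=i\bmod2$. For $w\in[0,1]^R$, turn the states of $R$ into exits with costs $w$. Let $U^\lambda(w)$ and $U(w)$ be the discounted solution and the value of this smaller game. The map $U^\lambda$ depends only on the discounts with index above $i$. It is monotone and nonexpansive, as is seen by iterating~\eqref{eq:disc}. By (a), so is $U$. Hence
\[
\Psi^\lambda(w)=\bigl(F_s(U^\lambda(w),w)\bigr)_{s\in R}\quad\text{and}\quad \Psi(w)=\bigl(F_s(U(w),w)\bigr)_{s\in R}
\]
are monotone and nonexpansive. Let $w^*$ be the greatest fixed point of $\Psi$ if $\beta=1$, and the least if $\beta=0$. Put $u^*=(U(w^*),w^*)$.

\paragraph{(a)}
Let $\hat w$ be the fixed point of the contraction $(1-\lambda_i)\Psi+\lambda_i\beta$. If $\beta=1$, this map sends $w^*$ to a vector at least $w^*$, so $\hat w\ge w^*$. If $\beta=0$, then likewise $\hat w\le w^*$. As $\lambda_i\to0$, every accumulation point of $\hat w$ is a fixed point of $\Psi$. Therefore $\hat w\to w^*$.

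We have $u^\lambda=(U^\lambda(w^\lambda),w^\lambda)$, where $w^\lambda$ is the fixed point of $(1-\lambda_i)\Psi^\lambda+\lambda_i\beta$. By contraction,
\[
\|w^\lambda-\hat w\|\le\|\Psi^\lambda(\hat w)-\Psi(\hat w)\|/\lambda_i .
\]
For fixed $\lambda_i$, the induction hypothesis makes the right side eventually as small as we wish. Finally,
$\|U^\lambda(w^\lambda)-U(w^*)\|\le\|w^\lambda-w^*\|+\|U^\lambda(w^*)-U(w^*)\|$. This proves (a).

\smallskip
For (b) and (c) it suffices to treat $s\in R$. From other states, first apply the induction hypothesis with costs $w^*$. A \emph{round} lasts from one visit to $R$ until the next.

\paragraph{(b)}
Suppose that the end of a round is charged according to $w$, and let $\delta>0$. The agent has a policy and a tree for one round from $s$ with expected cost at most $\Psi(w)(s)+\delta$. It plays a minimizer $x$ for $F_s(U(w),w)$ and then uses the induction hypothesis.

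If $\beta=0$, concatenate infinitely many such rounds for $w=w^*$, with errors $\delta$ summing to $\varepsilon$. For every $m$, the expected cost incurred in the first $m$ rounds is at most $w^*(s)+\varepsilon$. So is the total expected cost. An infinite branch either visits $R$ infinitely often or ends within the tree of one round. In both cases it lies in $\Phi$.

If $\beta=1$, the iterates $\Psi^m(\mathbf 1)$ decrease to $w^*$. Concatenate $m$ rounds, for $w=\Psi^{m-1}(\mathbf1),\dots,\Psi(\mathbf1),\mathbf1$. Exclude the final arrival in $R$ from the tree, which indeed costs $1$. The tree is winning, and the cost is at most $\Psi^m(\mathbf1)(s)+m\delta$. Choose $m$ large and then $\delta$ small.

\paragraph{(c)}
Against a given policy, the adversary can secure loss $\Psi(w)(s)-\delta$ in one round whose end is charged $w$. It nearly attains the supremum in $F_s(U(w),w)$ for the policy's current distribution, and then uses the induction hypothesis.

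If $\beta=1$, use infinitely many rounds for $w=w^*$, with errors summing to $\varepsilon$. The loss truncated after $m$ rounds, with final charge $w^*$, has expectation at least $w^*(s)-\varepsilon$. Its upper limit is at most the actual loss, because plays with infinitely many rounds violate $\Phi$. The reverse Fatou lemma gives the claim. If $\beta=0$, the iterates $\Psi^m(\mathbf0)$ increase to $w^*$. Use $m$ rounds, for $w=\Psi^{m-1}(\mathbf0),\dots,\mathbf0$, and then play arbitrarily.\qed

\subsection{Proof of Lemma~\ref{lem:stable}}

\paragraph{$W=\Win_J$ is stable.}
Let $\err_J(s,\sigma)=0$, let $\sigma(s)(a)>0$, and let $t=(s,a,s')$. In every $e\in J[t]$, the adversary can give $t$ positive probability and then continue arbitrarily. So the continuation of $\sigma$ after $t$ wins almost surely for $J[t]$ from $s'$. Thus $a$ is safe. If $t$ is not revealing, the argument applies again at $s'$. Hence $\sigma$ uses only safe actions until a revealing transition occurs, and it wins every $\mathcal G_e^W$ from $s$ almost surely.

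\paragraph{Every stable $W$ is contained in $\Win_J$.}
A \emph{hypothesis} is a pair $(\Sigma,m)$, where $\Sigma$ is the support of some $e\in J$ and $m\ge|S|$ is an integer. It defines the following variant of $\mathcal G_e^W$. In state $s$ the adversary picks $b$ and, for each $a$, one successor $f(a)$ of $(s,a,b)$ in $\Sigma$. Under action $a$, every other successor in $\Sigma$ gets probability $1/m$, and $f(a)$ gets the rest.

Up to copies of adversary actions, this game has the same support as $\mathcal G_e^W$. So all its states are limit-sure winning. View it as a leaky game with $Q=W$ and $X=\emptyset$, where the moves come from mixed adversary actions and revealing transitions leak. By Lemma~\ref{lem:leaky}(c), its value is zero. By (b), each $s\in W$ has a policy and a winning tree that is left with probability at most $1/2$.

The hypothesis \emph{covers} every environment with support $\Sigma$ whose positive probabilities are all at least $1/m$. In such an environment, each action $b$ is a mixture of actions $(b,f)$. The bound $1/2$ therefore holds there too. Every $e\in J$ is covered by some hypothesis.

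Take a sequence in which each of the countably many hypotheses occurs infinitely often. The agent plays in phases. In phase $j$, it follows the policy for the $j$-th hypothesis and the current state until the associated tree is left. If a revealing transition $t$ occurs, it instead switches permanently to an almost-sure winning policy for $J[t]$. Since only safe actions are used, this policy exists, and the play stays in $W$ until the switch.

Fix $e\in J$ and an adversary. After a revealing transition $t$ we have $e\in J[t]$, so the agent wins almost surely. Each phase whose hypothesis covers $e$ is the last phase with conditional probability at least $1/2$. Hence there is almost surely a last phase. If no revealing transition occurs in it, the play follows a branch of a winning tree and lies in $\Phi$.\qed

\subsection{Proof of Lemma~\ref{lem:sound}}

We first fix constants that do not depend on the policy. Let $\alpha=u^*(s_0)/2$ and $m=|A||S|$, and define $\eta>0$ by $N\eta^{1/N}=\alpha/2$. As $I$ is finite, there is $\kappa>0$ with $\inf_\sigma\err_K(s,\sigma)>\kappa$ whenever $K\subseteq I$ and $s\in\Lose_K$.

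Let $\sigma$ be any policy. By Lemma~\ref{lem:leaky}(c), some moves $(g_\pi)$ cause loss at least $\alpha$ in $\Loc(J,X)$. We construct an adversary $\tau_e$ for each $e\in J$.

Let $\pi$ be a path in $Q$ ending in $s$. Choose $y=\tau_e(\pi)$ so that it imitates $g_\pi$ in $e$ and
\begin{equation}\label{eq:cover}
p_e^{s,y}(a,s')\ge g_\pi(a,s')/m\quad\text{whenever }s'\in X\text{ and }e\in I_X(s,g_\pi,a,s').
\end{equation}
To obtain $y$, average the at most $m$ distributions provided by these memberships. If there are none, use $e\in I_X(s,g_\pi)$.

Next consider $\rho=\pi as'$ with $s'\in X$ and $g_\pi(a,s')>0$. By the definition of $M(s)$, there are $e(\rho)\in J\cap I_X(s,g_\pi,a,s')$ and an adversary in $e(\rho)$ against which the continuation of $\sigma$ after $\rho$ fails with probability at least $\kappa$. Let $\tau_{e(\rho)}$ follow that adversary after $\rho$. All other choices are arbitrary. Write $P_e=\Pr_{e,s_0}^{\sigma,\tau_e}$, and identify paths with their cylinders.

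Call a path $\pi$ in $Q$ \emph{bad} if $P_e(\pi)<\eta G(\pi)$ for some $e\in J$. Put
\[
\omega_e(\pi)=G(\pi)\,\bigl(G(\pi)/P_e(\pi)\bigr)^{1/N},
\]
with $\omega_e(\pi)=0$ if $G(\pi)=0$. By~\eqref{eq:imitate}, the sum of $\omega_e$ over the one-step extensions of $\pi$ in $Q$ is at most $\omega_e(\pi)$. So $\omega_e$ sums to at most $1$ on every prefix-free set of paths in $Q$. If $\pi$ is bad because of $e$, then $G(\pi)\le\eta^{1/N}\omega_e(\pi)$. Summing over minimal bad paths shows that a bad path occurs with $G$-probability at most $N\eta^{1/N}=\alpha/2$.

Plays without a bad prefix thus carry loss at least $\alpha/2$. They are of two kinds.

\paragraph{Infinite plays.}
Let $Y$ be the set of infinite plays in $Q$ without a bad prefix, and let $e\in J$. The inequality $G(Y\cap\cdot)\le P_e(\cdot)/\eta$ holds on cylinders, and hence on all Borel sets. So $G(Y\setminus\Phi)\le P_e(\neg\Phi)/\eta$.

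\paragraph{Exits.}
Let $\rho=\pi as'$ be as above, with $\pi$ not bad. By~\eqref{eq:cover},
\[
G(\rho)\le \frac m\eta\,P_{e(\rho)}(\rho)\le\frac m{\eta\kappa}\,P_{e(\rho)}(\rho\cap\neg\Phi).
\]
The cylinders of these paths are disjoint. Adding both kinds gives
\[
\frac\alpha2\le\Bigl(\frac1\eta+\frac m{\eta\kappa}\Bigr)\sum_{e\in J}P_e(\neg\Phi)\le\Bigl(\frac1\eta+\frac m{\eta\kappa}\Bigr)\,N\,\err_J(s_0,\sigma).
\]
This bounds the error away from zero, uniformly in $\sigma$.\qed

\subsection{Proof of Lemma~\ref{lem:complete}}

Minimality gives $s_0\notin X$. Suppose that $u^*(s_0)=0$. Given $\varepsilon\in(0,1)$, we construct a policy with error at most $2\varepsilon$ for $J$, contradicting $s_0\in\Lose_J$.

Let $k=|J|\ge1$, $\eta=\varepsilon/(2k)$ and $\delta=\varepsilon\eta/(2k^2)$. Lemma~\ref{lem:leaky}(b) gives a policy $\sigma$ and a winning tree $C$ at $s_0$ that is left with probability at most $\delta$ in $\Loc(J,X)$.

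We run $\sigma$ in the MEG together with a possibly randomized \emph{stopping rule}. After a path $\pi$, the rule may stop and name a set $K\subseteq J$ with $\last(\pi)\notin\Lose_K$. The empty set is always allowed. The rule must stop as soon as $C$ is left. It makes a \emph{mistake} in environment $e$ if it names a set that omits $e$.

\paragraph{Step 1: For every family $(\tau_e)_{e\in J}$, some rule has mistake probabilities summing to at most $\varepsilon$.}

Write $P_e=\Pr_{e,s_0}^{\sigma,\tau_e}$. For a path $\pi$ in $Q$ ending in $s$, put $p_e^\pi=p_e^{s,\tau_e(\pi)}$ and
\[
g_\pi(a,s')=\begin{cases}
\displaystyle\prod_{e\in J}p_e^\pi(a,s')^{1/k}&\text{if }s'\notin X,\\[3ex]
\displaystyle\frac1k\ \max_{K\subseteq J:\ s'\in\Lose_K}\ \min_{e\in K}\ p_e^\pi(a,s')&\text{if }s'\in X.
\end{cases}
\]
We check that $g_\pi\in M(s)$. Each entry is at most the arithmetic mean of the $p_e^\pi(a,s')$, so the row sums are at most one. Fix $e\in J$, and put
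\[
\theta_e=\frac{N+1-k}{Nk},\qquad \theta_f=\frac{N+1}{Nk}\quad(f\in J\setminus\{e\}).
\]
These weights are positive and sum to one. For $y=\tau_e(\pi)$, the term of $s'$ in~\eqref{eq:imitate} equals $\prod_f p_f^\pi(a,s')^{\theta_f}$, which is at most $\sum_f\theta_f\,p_f^\pi(a,s')$. Summing over $s'$ shows that $\tau_e(\pi)$ imitates $g_\pi$ in $e$. For $s'\in X$, a maximizing set $K$ is therefore contained in $I_X(s,g_\pi,a,s')$. So $g_\pi\in M(s)$.

Let $G$ be the path probabilities under $\sigma$ and these moves. For paths in $Q$, $G(\pi)$ is the geometric mean of the $P_e(\pi)$. Call such a path \emph{balanced} if $\min_eP_e(\pi)\ge\eta\max_eP_e(\pi)$. In that case $P_e(\pi)\le G(\pi)/\eta$ for all $e\in J$. The rule stops at the first path $\rho$ that is unbalanced or outside $C$.
\begin{itemize}
\item If $\last(\rho)\notin X$, it names $J\setminus\{e\}$ for an $e$ minimizing $P_e(\rho)$. This is allowed by the definition of $X$. The path contributes $\min_eP_e(\rho)$ to the sum of mistake probabilities. This is at most $G(\rho)$, and at most $\eta\sum_eP_e(\rho)$ if $\rho$ is unbalanced.
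\item If $\rho=\pi as'$ with $s'\in X$, it names $K=\{e\in J\mid p_e^\pi(a,s')>k\,g_\pi(a,s')\}$. The definition of $g_\pi$ excludes $s'\in\Lose_K$, so this is allowed. As $\pi$ is balanced, the contribution is $\sum_{e\in J\setminus K}P_e(\rho)\le k^2G(\rho)/\eta$.
\end{itemize}
The stopping paths form a prefix-free set, and those outside $C$ have total $G$-probability at most $\delta$. The contributions thus sum to at most $k\eta+k^2\delta/\eta=\varepsilon$.

\paragraph{Step 2: One rule works for all families.}

Count only mistakes made within $m$ steps. Consider the finite matrix game in which one player picks a deterministic rule for these steps, the other picks deterministic adversaries $(\tau_e)$, and the payoff is the sum of mistake probabilities. In each environment, a mixture of adversaries induces the same measure as a single randomized adversary. By Step~1, the value of this matrix game is at most $\varepsilon$. The minimax theorem gives a randomized rule with payoff at most $\varepsilon$ against all families.

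A randomized rule assigns to each path a distribution on finitely many options, so the rules form a compact product space. The rules that work for horizon $m$ form a nonempty closed set, and these sets decrease with $m$. Some rule therefore works for all $m$.

\paragraph{Step 3: The policy.}

Follow $\sigma$ with this rule. After naming $K$, switch to a policy with error at most $\varepsilon$ for $K$. A play on which the rule never stops is a branch of $C$ and lies in $\Phi$. In each $e\in J$ and against each adversary, a mistake has probability at most $\varepsilon$, and so does failure after a correct stop. The error is at most $2\varepsilon$.\qed

\section{Proofs for Section~\ref{sec:complexity}}

Call a family of integer polynomials \emph{small} if its number of variables is polynomial in the input length, and its cardinality, degrees and coefficient bit lengths are bounded by $2$ to a polynomial in the input length. We use two results of Renegar~\cite{Ren92}.
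\begin{itemize}
\item[(R1)] A formula over the reals with at most two quantifier blocks, applied to any Boolean combination of sign conditions on a small family, is equivalent to a quantifier-free formula over a small family. The new bounds depend only on the old ones. For formulas of polynomial length, the elimination runs in polynomial parallel time, and hence in polynomial work space (Part~I, Theorem~1.2).
\item[(R2)] A small family has at most exponentially many realizable sign vectors. Given read access to the family, the $j$-th entry of the $i$-th vector is computable in polynomial work space (Part~I, Proposition~4.1, in the form stated in~\cite{KP09}).
\end{itemize}
For fixed $e,X,s,a,s'$, the conditions $e\in I_X(s,g)$ and $e\in I_X(s,g,a,s')$ are existential formulas of polynomial length in the entries of $g$. Indeed,~\eqref{eq:imitate} holds iff there are numbers $z(a,s')\ge0$, for $a\in A$ and $s'\notin X$, with
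\[
g(a,s')\le p_e^{s,y}(a,s')\,z(a,s')^N\qquad\text{and}\qquad\sum_{s'\notin X}g(a,s')\,z(a,s')\le1 .
\]
The $N$-th power is expressed by $n$ squarings with auxiliary variables. We call these conditions the \emph{imitation formulas}.

\subsection{Proof of Lemma~\ref{lem:uniform}}

Fix $J$, $X$ and an inner state $s_0$. The right side of~\eqref{eq:disc} is a monotone contraction. So $u^\lambda(s_0)\le\lambda_0$ holds iff there are $u\in[0,1]^Q$ with $u(s_0)\le\lambda_0$ and distributions $(x_s)_{s\in Q}$ such that, for all $s\in Q$ and all $g\in M(s)$,
\begin{equation}\label{eq:formula}
u(s)\ge(1-\lambda_{c(s)})\sum_{a,s'}x_s(a)\,g(a,s')\,u(s')+\lambda_{c(s)}(c(s)\bmod2).
\end{equation}
Membership in $M(s)$ is a Boolean combination of imitation formulas and linear inequalities. We do not need to know which combination. Apply (R1) to each imitation formula, and then to the whole $\exists\forall$-formula. It follows that the truth of $u^\lambda(s_0)\le\lambda_0$ is determined by the signs of polynomials in $\lambda$ with degrees and coefficient bit lengths at most $D$. Here $D$ is $2$ to a fixed polynomial in the input length, independent of $J$, $X$ and $s_0$.

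Let $Z$ be the least power of two above $2(d+2)D$. Let $\Lambda$ be the set of positive vectors with $\lambda_0\le2^{-Z}$ and $\lambda_{i+1}\le\lambda_i^Z$ for all $i<d$. We claim that each of the polynomials has constant sign on $\Lambda$.

Order the monomials of a nonzero such polynomial lexicographically by the exponents of $\lambda_d,\dots,\lambda_0$, and let $\mu$ be the least. For another monomial $\mu'$, let $j$ be the highest index at which the exponents differ. On $\Lambda$ we have $\lambda_i\ge\lambda_j^{1/Z}$ for $i<j$, so
\[
\mu'/\mu\le\lambda_j\prod_{i<j}\lambda_i^{-D}\le\lambda_j^{1-dD/Z}\le2^{-Z/2}.
\]
There are at most $(D+1)^{d+1}\le2^{(d+1)D}$ monomials, with nonzero integer coefficients of absolute value below $2^D$. As $Z/2>(d+2)D$, the coefficient of $\mu$ determines the sign.

So the truth value of $u^\lambda(s_0)\le\lambda_0$ is constant on $\Lambda$. By Lemma~\ref{lem:leaky}(a), this inequality is eventually true if $u^*(s_0)=0$, and eventually false otherwise. Since eventually $\lambda\in\Lambda$, the lemma follows.\qed

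\subsection{Proof of Lemma~\ref{lem:witness}}

($\Leftarrow$): Adding moves does not decrease $u^\lambda$. Hence $u^\lambda(s_0)>\lambda_0$ in $\Loc(J,X)$, and Lemma~\ref{lem:uniform} applies.

\noindent($\Rightarrow$): By Lemma~\ref{lem:uniform}, $u^\lambda(s_0)>\lambda_0$. Fix $\gamma>0$ and $s\in Q$. The compact convex sets
\[
\Bigl\{x\in\dist(A)\ \Bigm|\ \sum_{a,s'}x(a)\,g(a,s')\,u^\lambda(s')\le F_s(u^\lambda)-\gamma\Bigr\},\qquad g\in M(s),
\]
have empty intersection. They lie in dimension $|A|-1$, so by Helly's theorem some $|A|$ of them, possibly with repetitions, have empty intersection. Keep only the corresponding moves. This lowers each $F_s(u^\lambda)$ by at most $\gamma$. By contraction, the solution of~\eqref{eq:disc} changes by at most $\gamma/\min_i\lambda_i$. For small $\gamma$ we obtain a witness.\qed

\subsection{Proof of Lemma~\ref{lem:lsalg}}

By induction on $r$, a successful call remains successful when $J$ is enlarged.

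\paragraph{Soundness.}
We show by induction on $r$ that success implies $s\in\Lose_J$. Take a witness, with exits $X$, for the successful profile $(E,O)$. Put $J'=J\cap E\neq\emptyset$. By induction, $s'\in\Lose_{J'\cap K}$ for every $(s',K)\in O$. So all listed moves belong to $\Loc(J',X)$. Lemmas~\ref{lem:witness} and~\ref{lem:sound} give $s\in\Lose_{J'}\subseteq\Lose_J$.

\paragraph{Completeness.}
We show by induction on $r$ that the call succeeds if $s\in\Lose_J$ and $|\Lose_J|\le r$. For $r=0$ this is vacuous. For $r>0$, monotonicity lets us assume that $J$ is minimal with $s\in\Lose_J$. Let $X=\bigcup_{K\subsetneq J}\Lose_K$. Lemmas~\ref{lem:complete} and~\ref{lem:witness} give a witness with moves in $\Loc(J,X)$. Its profile $(E,O)$ satisfies $J\subseteq E$.

Let $(s',K)\in O$. Then $s'\in X$ and $s'\in\Lose_{J\cap K}$. There is a set $K_0\subsetneq J$ with $K_0\subseteq K$ and $s'\in\Lose_{K_0}$: take $J\cap K$ if it differs from $J$, and otherwise use $s'\in X$. By minimality, $\Lose_{K_0}\subseteq\Lose_J\setminus\{s\}$. So $\textsc{Refute}(s',K_0,r-1)$ succeeds by induction. The call with the larger set $J\cap E\cap K$ succeeds as well.

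\paragraph{Space.}
Fix $s$ and $X$, and regard the entries of the listed moves as polynomially many real variables. Being a witness is a first-order condition on these variables. It consists of linear constraints and the negation of the formula around~\eqref{eq:formula}, which is existential because the lists are finite. The discounts are defined by repeated squaring, so this formula has polynomial length.

Apply (R1) to this condition, and to each imitation formula for each listed move and each $e\in I$. Collect the resulting polynomials, together with the variables themselves. This family is small, and each of its bits can be recomputed on demand in polynomial space. Its sign vector at a point determines whether the point is a witness, and if so, its profile.

By (R2), a profile is thus named by $s$, $X$ and the index of a sign vector, which takes polynomially many bits. Given a name, we can test in polynomial space whether it denotes a witness, enumerate its obligations, and decide whether a given $e$ lies in $E$ or in the set of an obligation.

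The loop runs over all names. The argument $J$ is represented by the names and obligation indices on the call stack, and $J\cap E\neq\emptyset$ is tested by enumerating $I$. There are at most $|S|+1$ nested calls, each using polynomial space.\qed

\subsection{Proof of Corollary~\ref{cor:small}}

We show by induction on $r$ that a successful call $\textsc{Refute}(s,J,r)$ also succeeds for a subset of $J$ of size at most $(|S||A|)^{2r}$. Let $(E,O)$ be the successful profile. If $O=\emptyset$, one environment of $J\cap E$ suffices. Otherwise, take the union of the subsets obtained for the at most $(|S||A|)^2$ obligations. This is a nonempty subset of $J\cap E$, and the same profile succeeds for it by monotonicity. Soundness and completeness now give the corollary.\qed

\section{Proof of Theorem~\ref{thm:approx}}

\paragraph{Lower bounds.}
For a belief $q\in\dist(I)$, let
\[
v_m(s,q)=\min_{(\tau_e)}\ \max_\sigma\ \sum_e q_e\Pr\nolimits_{e,s}^{\sigma,\tau_e}(\text{reach $T$ within $m$ steps}).
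\]
Given $s$, $q$, an action $a$ and $y=(y_e)\in\dist(B)^I$, the successor $s'$ has probability $\sum_eq_e\,p_e^{s,y_e}(a,s')$. The posterior $q'$ is proportional to $(q_e\,p_e^{s,y_e}(a,s'))_e$. Write $\mathbb E_{y,a}$ for expectation over $(s',q')$, and note that $\mathbb E_{y,a}[q']=q$. Separating the first step gives
\begin{equation}\label{eq:bellman}
v_{m+1}(s,q)=\min_y\max_a\mathbb E_{y,a}[v_m(s',q')].
\end{equation}
The functions $v_m(s,\cdot)$ are $1$-Lipschitz for $\|\cdot\|_1$ and increase with $m$. So they converge uniformly to a $1$-Lipschitz limit $v$, which is a fixed point of~\eqref{eq:bellman}. The minimum is attained by continuity in $y$.

By the minimax theorem, $V_m(s)=\min_qv_m(s,q)$ is the best guarantee of the agent within $m$ steps. It is the value of a finite rational matrix game, and hence computable. For a fixed policy and environment, the $m$-step reachability probabilities increase with $m$ and are continuous on the compact space of adversaries. The infimum over adversaries therefore commutes with the limit in $m$. Hence $V(s)=\sup_mV_m(s)=\min_qv(s,q)$.

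\paragraph{Upper bounds.}
For a finite nonempty $Y\subseteq\dist(I)$ and $u\colon S\times Y\to\mathbb R$, put
$\hat u(s,q')=\min_{q\in Y}\bigl(u(s,q)+\|q-q'\|_1\bigr)$.
Call $(Y,u)$ a \emph{certificate} if, for all $(s,q)\in S\times Y$, we have $u(s,q)\ge v_0(s,q)$ and
\[
\exists y\ \forall a\colon\quad u(s,q)\ge\mathbb E_{y,a}[\hat u(s',q')].
\]
If $v_m\le u$ on $S\times Y$, then $v_m\le\hat u$ everywhere, and~\eqref{eq:bellman} gives $v_{m+1}\le u$ on $S\times Y$. So every certificate satisfies $V(s)\le\min_{q\in Y}u(s,q)$.

We show that these bounds come arbitrarily close. Let $\gamma\in(0,1]$, and put $w(s,q)=v(s,q)+\gamma(2-\|q\|_2^2)$. This function is $3$-Lipschitz for $\|\cdot\|_1$. For each $(s,q)$, fix a minimizer $y$ in the fixed point equation for $v$, and let $\nu(s,q,a)=\mathbb E_{y,a}\|q'-q\|_2^2$. Then
\begin{equation}\label{eq:slack}
\mathbb E_{y,a}[w(s',q')]\le w(s,q)-\gamma\,\nu(s,q,a).
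\end{equation}
Let $\eta(q)>0$ be the minimum of $1$ and of the positive numbers among the finitely many $\nu(s,q,a)$. The open $\|\cdot\|_1$-balls with center $q$ and radius $\gamma\eta(q)/4$ cover $\dist(I)$. Let $Y$ be the centers of a finite subcover, and put $u(s,q)=w(s,q)-\gamma\eta(q)\ge v(s,q)$. For $q'$ in the ball around $q\in Y$,
\[
\hat u(s,q')\le w(s,q')+4\|q-q'\|_1-\gamma\eta(q)\le w(s,q').
\]
So $\hat u\le w$ everywhere. Now fix $s$, $q\in Y$ and $a$.
\begin{itemize}
\item If $\nu(s,q,a)>0$, then $\nu(s,q,a)\ge\eta(q)$. From $\hat u\le w$ and~\eqref{eq:slack} we get $\mathbb E_{y,a}[\hat u(s',q')]\le u(s,q)$.
\item If $\nu(s,q,a)=0$, then $q'=q$ almost surely. From $\hat u(s',q)\le w(s',q)-\gamma\eta(q)$ and~\eqref{eq:slack} we get the same inequality.
\end{itemize}
Thus $(Y,u)$ is a certificate, and $\min_{q\in Y}u(s,q)\le\min_{q'}w(s,q')\le V(s)+2\gamma$.

\paragraph{The algorithm.}
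For $m=1,2,\dots$, compute $V_m(s)$ and test whether some certificate has $|Y|\le m$ and $\min_{q\in Y}u(s,q)\le V_m(s)+\varepsilon$. The test is a first-order sentence over the reals, and hence decidable. It succeeds for large $m$, and then $V_m(s)\le V(s)\le V_m(s)+\varepsilon$.\qed

\end{document}
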